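\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\head}[1]{\vskip 8pt\noindent\textbf{#1}}
\newcommand{\pf}[1]{\vskip 8pt\noindent\emph{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large Revenue Monotonicity with Complements\\ and General Feasibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hart and Reny showed that a seller of several goods may earn less when buyers value the goods more. For subadditive valuations over independent items, the loss is known to be at most a constant factor. The proofs pass through simple near-optimal mechanisms, and such mechanisms need not exist once goods are complementary. We show that approximate monotonicity holds without them. Suppose each buyer's valuation is subadditive in a list of independent private \emph{features}, each of which on its own scales a known valuation. The \emph{goods} may be complementary in any way, and the seller may face any feasibility constraint that lets her exclude buyers. Then, for any number of buyers, the optimal Bayesian revenue satisfies $REV(\G)\ge REV(\F)/13$ whenever $\G$ dominates $\F$. Only $\G$ needs independent features. The theorem covers hypergraph valuations of every degree and linearly correlated item values. For XOS valuations it lowers Yao's factor for Bayesian revenue from $1448$ to $13$, and we show that no factor below $1+1/e$ is possible. If the features are independent only up to a factor $\Gamma$, the worst loss is $\Theta(1+\log\Gamma)$. Finally, for one additive buyer with independent items, revenue is \emph{exactly} monotone in the hazard rate order.
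\end{abstract}

\section{Introduction}

Should a seller welcome the news that her buyers have come to value her goods more? With one good she should, by Myerson's theory \cite{Mye}, and Yao \cite{Yao} extends this to every single-parameter environment. With two goods she may be worse off. Hart and Reny \cite{HR} found an additive buyer with two i.i.d.\ values whose optimal revenue falls when the value distribution rises. If the two values may be correlated, revenue can fall by an arbitrarily large factor (Rubinstein and Weinberg \cite{RW}; see also \cite{BHN}). The question is therefore \emph{which markets keep the loss within a constant factor}.

The known answers concern independent items without complementarities. For one buyer, Babaioff et al.\ \cite{BILW} obtained the factor $6$ for additive valuations, and Rubinstein and Weinberg \cite{RW} obtained $338$ for subadditive valuations. For many buyers, Yao \cite{Yao} obtained $1448$ for XOS valuations, building on Cai and Zhao \cite{CZ}. Cai, Chen and Wu \cite{CCW} then obtained a constant for subadditive valuations, as a consequence of an approximation theorem with ratio $231$.

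These proofs share a plan: find a simple mechanism that is nearly optimal for the lower distribution, and show that its guarantee survives when values rise. The plan breaks down in more general markets. For a buyer with complements, Eden et al.\ \cite{Eden} show that selling separately or as one bundle loses a factor linear in the degree of complementarity. If item values are linear combinations of independent factors, no bound on the menu size secures a constant fraction of the revenue (Section 2). This leaves open whether approximate monotonicity is a by-product of simple mechanisms or a more general property of optimal revenue.

We prove that it is a more general property. Our proof starts from an \emph{arbitrary} mechanism for the lower distribution and converts it into a mechanism for the higher one. It uses subadditivity in the buyer's private information and needs no subadditivity in the goods.

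\vskip 6pt
\noindent\textbf{Contributions of this work:} 1) We prove approximate monotonicity, with factor $13$, for any number of buyers, with unrestricted complementarities among goods and arbitrary feasibility constraints that permit exclusion. To our knowledge no constant was known for complements of unbounded degree, or for general linear correlations, even with one buyer. The factor also improves on the earlier ones for subadditive buyers by more than an order of magnitude. 2) We show that each of the main assumptions on valuations and distributions is needed, and we determine the order of the loss under bounded dependence. For XOS valuations we prove a lower bound of $1+1/e$. The previous lower bound for independent items was about $1+1/7{,}000{,}000$ (see \cite{HR,RW}). 3) We show that the Hart--Reny phenomenon disappears for an additive buyer if stochastic dominance is strengthened to the hazard rate order.

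The mechanism we build is Bayesian incentive compatible, as is the one it is compared with. Yao's mechanism for XOS buyers has dominant strategies, and we do not recover that property. We make no claim about computational efficiency.

\section{Main Results}

There are $n$ buyers. Buyer $i$ has a finite set $O_i$ of \emph{outcomes}, which includes a null outcome $\bot$. The seller chooses from a nonempty set $\mathcal{A}\subseteq O_1\times\cdots\times O_n$ that is closed under replacing any coordinate by $\bot$. A combinatorial auction is the case $O_i=2^{[m]}$, $\bot=\emptyset$, with $\mathcal{A}$ the set of disjoint allocations. Additional downward-closed constraints and excludable public goods also fit the model.

We describe one buyer and omit the index $i$; all the data may differ between buyers. A \emph{type} is a list of \emph{features} $t=(t_1,\dots,t_d)$ in a product $T$ of measurable spaces. For $o\in O$ and $A\subseteq[d]$, the number $v(t,o,A)\in[0,\infty)$ is the value of $o$ when only the features in $A$ count. It is measurable in $t$, and vanishes if $o=\bot$ or $A=\emptyset$. The buyer's actual value is $v(t,o)=v(t,o,[d])$. We call $v$ \emph{feature-subadditive} if the following hold.

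\begin{itemize}
\item[(V1)] $v(t,o,A)$ depends on $t$ only through $(t_k)_{k\in A}$.
\item[(V2)] $v(t,o,A)$ is monotone and subadditive as a function of $A$.
\item[(V3)] $v(t,o,\{k\})=x_k(t_k)\,a_k(o)$ for some nonnegative functions $x_k$ and $a_k$.
\end{itemize}
We call $v$ \emph{linear} if moreover $v(t,o,A)=\sum_{k\in A}x_k(t_k)a_k(o)$. Nothing is assumed about how value depends on the outcome. Here are the main examples.

\vskip 4pt
\noindent\emph{Subadditive valuations over items} \cite{RW,CZ,Yao,CCW}. The features are the item types, and $v(t,S,A)=v(t,S\cap A)$. In (V3), $x_k$ is the value of item $k$ alone and $a_k(S)=\one[k\in S]$.

\vskip 4pt
\noindent\emph{Sublinear functions of scalar features.} Let $t\in[0,\infty)^d$ and $v(t,o)=N_o(t)$, where each $N_o$ is nondecreasing, subadditive and positively homogeneous. Define $v(t,o,A)$ by setting the features outside $A$ to zero. This class includes:
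\begin{itemize}
\item hypergraph valuations $v(t,S)=\sum_{e\subseteq S}t_e$ of any rank and degree \cite{ABDR}, which are linear, and their combination with substitutes in \cite{Eden};
\item XOR valuations $v(t,S)=\max_{e\subseteq S}t_e$, which express every monotone valuation;
\item proportional complementarities \cite{CDGM};
\item additive or unit-demand buyers whose value for item $j$ is $\sum_k a_{kj}t_k$ with $a_{kj}\ge0$ \cite{BDHS,CMS}.
\end{itemize}

For distributions $F,G$ on $T$, write $G\succeq_v F$ if there is a coupling of $t\sim F$ and $t'\sim G$ in which $v(t,o,A)\le v(t',o,A)$ for all $o$ and $A$. For valuations over items this is the dominance relation of \cite{RW,Yao}. For scalar features it holds whenever $t\le t'$ coordinatewise.

Say that $G$ is \emph{$\Gamma$-dependent} if $\Pr[P\cap Q]\le\Gamma\Pr[P]\Pr[Q]$ for every $j$, every event $P$ determined by $t_1,\dots,t_j$, and every event $Q$ determined by $t_{j+1},\dots,t_d$. Product distributions are the case $\Gamma=1$.

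Buyers are independent, with type distributions $\F=F_1\times\cdots\times F_n$ or $\G=G_1\times\cdots\times G_n$. They are risk neutral and quasilinear. Mechanisms may be randomized, and payments are nonnegative. \emph{BIC-BIR} means Bayesian incentive compatible and interim individually rational. $REV(\F)$ is the supremum of the revenue of BIC-BIR mechanisms under $\F$.

\head{Theorem 1} [General Environments] Suppose that every buyer has a feature-subadditive valuation, that $G_i\succeq_v F_i$, and that each $G_i$ is a product distribution. The $F_i$ need not be product distributions. Let $M$ be BIC-BIR under $\F$, and let $r_i$ be a finite number no larger than buyer $i$'s expected payment in $M$. Then there is a mechanism $M'$, BIC-BIR under $\G$, such that

\noindent(A) each buyer $i$ pays at least $r_i/\lambda$ in expectation, where $\lambda=13$;

\noindent(B) the outcomes of $M'$ under $\G$ and of $M$ under $\F$ can be coupled so that each buyer receives in $M'$ either his outcome in $M$ or $\bot$.

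\noindent For linear valuations one may take $\lambda=8$. If the $G_i$ are only $\Gamma$-dependent, one may take $\lambda=15+6\ln\Gamma$.

\head{Corollary} Under the same assumptions, $REV(\G)\ge REV(\F)/\lambda$.

\vskip 8pt
Simple mechanisms cannot be near-optimal throughout this model. Take any distribution $H$ of values for two additive items, with mass $h_k$ at $w_k\in[0,\infty)^2$ for $k\in[d]$. Let $t_k\in\{0,1\}$ be independent with mean $\varepsilon h_k$, and let the item values be $\sum_k t_kw_k$. Values are bounded, so every mechanism earns $\varepsilon$ times its revenue under $H$, up to an error $O(\varepsilon^2)$. By Hart and Nisan \cite{HN}, for any fixed menu size one can choose $H$ so that menus of that size earn an arbitrarily small fraction of the optimum.

The next theorem shows the limits of Theorem 1. One buyer suffices for all its parts.

\head{Theorem 2} [Lower Bounds] Consider the ratio $REV(F)/REV(G)$ for $G\succeq_v F$.

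\noindent(A) For XOS valuations over items and product distributions $F,G$, the supremum of the ratio is at least $1+1/e$.

\noindent(B) For every $\Gamma\ge8$, the ratio can be at least $\frac12\lfloor\log_4(\Gamma/2)\rfloor$ with a unit-demand buyer, a product distribution $F$ and a $\Gamma$-dependent $G$. Hence the worst ratio under $\Gamma$-dependence is $\Theta(1+\log\Gamma)$.

\noindent(C) For product distributions $F,G$, the ratio is unbounded if we drop subadditivity from (V2), or drop (V3), or require dominance only for $A=[d]$.

\vskip 8pt
Exact monotonicity is known under conditions on the optimal mechanism or on the shape of the lower distribution \cite{HR,WT,BM}. Our last theorem restricts only the way in which values rise. For a distribution $F$ on $[0,\infty)$ let $\bar F(y)=\Pr_{x\sim F}[x>y]$. We say that $G$ dominates $F$ in the \emph{hazard rate order} if $\bar F(y')\bar G(y)\le\bar F(y)\bar G(y')$ for all real $y\le y'$. This order lies between the likelihood ratio order and stochastic dominance \cite{SS}.

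\head{Theorem 3} [Exact Monotonicity] Consider one additive buyer and $m$ independent items. If the value distribution of each item under $G$ dominates its distribution under $F$ in the hazard rate order, then $REV(G)\ge REV(F)$.

\vskip 8pt
Sections 3, 4 and 5 contain the three proofs.

\section{General Environments}

\subsection{Background}

We let each buyer purchase a \emph{surrogate} type, drawn from $F_i$, that represents him in $M$. This device is due to Hartline, Kleinberg and Malekian \cite{HKM} and Bei and Huang \cite{BH}. Daskalakis and Weinberg \cite{DW} and Rubinstein and Weinberg \cite{RW} combined it with a discount on prices, an idea attributed to Nisan (see \cite{CHK}). We treat the limited supply of surrogates as an ex ante constraint, in the spirit of Alaei \cite{Ala}.

The loss in those transformations grows with the distance between the two distributions. Here the distance can be arbitrarily large. We show that a large increase is harmless, because essentially all of it occurs in one feature. Raising that feature only rescales a known valuation, which cannot lower the buyer's payment. The effect of the other features is bounded by the profit from an entry fee. The separation of one feature from the rest follows the favorite/non-favorite decomposition of \cite{CDW,CZ,Eden}. Those papers go on to approximate the favorite part by posted prices, a step that we avoid.

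Fix one buyer. Extend $v$ to lotteries over $O$ by taking expectations; this preserves (V1)--(V3) and dominance.

\head{Definition} \emph{Price Lists and Schemes}\\
Let $\B$ be a finite set of \emph{options}, each option $B$ being associated with a lottery $q_B$. Write $v(t,B,A)$ for $v(t,q_B,A)$, and let $\B_0=\B\cup\{\bot\}$. A \emph{price list} gives each $B\in\B$ a price in $[0,\infty]$ and gives $\bot$ the price $0$. The buyer picks an option in $\B_0$ of maximum utility, breaking ties in a fixed order. A \emph{scheme} $\sigma$ is a probability distribution over finitely many price lists. When the buyer's type is drawn from $G$, let $R(\sigma)$ be his expected payment and $u_B(\sigma)$ the probability that he picks $B$.

\vskip 8pt
We prove the three versions of Theorem 1 together, with these parameters:
\[
\begin{array}{l|ccc|c}
 &\kappa&\beta&\zeta&\lambda_0=\frac1\beta+\frac{2\kappa\zeta}{1-\beta}\\[2pt]\hline
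G\text{ product}&2&1/4&\pi^2/6&12.77\ldots\\
G\text{ product, }v\text{ linear}&1&1/3&\pi^2/6&7.93\ldots\\
G\ \Gamma\text{-dependent}&2&1/4&2+\ln\Gamma&\frac{44}{3}+\frac{16}{3}\ln\Gamma
\end{array}
\]
In each case $\lambda_0<\lambda$, $\zeta\ge1$ and $1/(1-\beta)\le2$.

\subsection{Proof of Theorem 1}

The theorem rests on a statement about one buyer. Let $G\succeq_vF$ and $\eta\ge0$. Give the options prices $p_B\in[0,\infty)$, with $p_\bot=0$. Let $B(\cdot):T\to\B_0$ be a measurable map such that, whenever $B(t)\ne\bot$,
\begin{equation}\label{eq:approx}
v(t,B(t))-p_{B(t)}\ \ge\ v(t,B')-p_{B'}-\eta\qquad\text{for all }B'\in\B_0 .
\end{equation}
Assume that $f_B=\Pr_{t\sim F}[B(t)=B]$ is positive for every $B\in\B$.

\head{Lemma 1} [Limited Supply]
\[
\sup\{R(\sigma)\ :\ u_B(\sigma)\le f_B\text{ for all }B\in\B\}\ \ge\ \frac1{\lambda_0}\Big(\sum_{B\in\B}f_Bp_B-2\eta\Big).
\]

We first derive Theorem 1 from Lemma 1. The lemma is proved in Section 3.3.

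\pf{Step 1: the options.} Fix a buyer $i$ with $r_i>0$. Let $q(t)$ and $p(t)$ be his interim lottery and payment in $M$ under $\F$, and let $U(t)=v(t,q(t))-p(t)\ge0$. For $\delta>0$, partition $T$ into countably many cells according to the vector $(\lfloor v(t,o)/\delta\rfloor)_{o\in O}$. For a cell $B$ with $f_B=F_i(B)>0$, put
\[
q_B=\E_{s\sim F_i}[\,q(s)\mid s\in B\,],\qquad p_B=\E_{s\sim F_i}[\,p(s)\mid s\in B\,].
\]
Values are bounded on a cell, so $p_B$ is finite by individual rationality.

If $s$ and $t$ lie in the same cell, incentive compatibility for $s$ gives
\[
v(t,q(s))-p(s)\ \ge\ U(s)-\delta\ \ge\ v(s,q(t))-p(t)-\delta\ \ge\ U(t)-2\delta .
\]
Averaging over $s$, type $t$ gets utility at least $U(t)-2\delta$ from the option $(q_B,p_B)$ of his own cell. He gets at most $U(t)$ from the option of any cell, and from $\bot$.

Let $\B$ be a finite family of cells of positive probability. Let $B(t)$ be the cell of $t$ if that cell is in $\B$, and $\bot$ otherwise. Then \eqref{eq:approx} holds with $\eta=2\delta$. The sum of $f_Bp_B$ over all cells of positive probability is $\E\,p(t)\ge r_i$, and $\lambda_0<\lambda$. So for small $\delta$ and large enough $\B$, Lemma 1 yields a scheme $\sigma_i$ with
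\[
R(\sigma_i)\ge r_i/\lambda\qquad\text{and}\qquad u_B(\sigma_i)\le f_B\ \text{ for all }B\in\B .
\]
If $r_i\le0$, take $\B$ empty.

\pf{Step 2: the mechanism.} Let $F_i^B$ be $F_i$ conditioned on $B$. The supply constraints imply that
\[
\nu_i=F_i-\sum_{B\in\B}u_B(\sigma_i)\,F_i^B
\]
is a nonnegative measure. Its mass is the probability that a type drawn from $G_i$ picks $\bot$.

The mechanism $M'$ does the following, independently for each buyer $i$. It draws a price list from $\sigma_i$, picks the best option for the reported type, and charges its price. If the option is a cell $B$, it draws a surrogate $s_i\sim F_i^B$. If the option is $\bot$, it draws $s_i$ from $\nu_i$ normalized to mass one (from $F_i$, if $\nu_i=0$). Finally, $M'$ runs the allocation rule of $M$ on $(s_1,\dots,s_n)$ and replaces by $\bot$ the outcome of every buyer whose option was $\bot$. The result lies in $\mathcal{A}$.

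Under truthful reports from $\G$, the surrogates are independent and $s_i\sim F_i$. This proves (B). It also shows that when the others are truthful, a buyer whose option is $B$ receives exactly the interim lottery $q_B$. His report affects only which option is picked, and the true report picks the best one on each price list. Hence $M'$ is BIC-BIR. Buyer $i$ pays $R(\sigma_i)$ in expectation, which proves (A). \qed

\subsection{Proof of Lemma 1}

We replace the supply constraints by costs. Given costs $C_B\ge0$, with $C_\bot=0$, the \emph{profit} of a scheme is $R(\sigma)-\sum_BC_Bu_B(\sigma)$. All sums over $B$ range over $\B$.

\head{Lemma 2} [Costs] If every price list has profit at most $W<\infty$, then
\[
\lambda_0\Big(W+\sum_Bf_BC_B\Big)\ \ge\ \sum_Bf_Bp_B-2\eta .
\]

\pf{Proof of Lemma 1 from Lemma 2.} For $c\in[0,\infty)^{\B}$ let $\varphi(c)=\sup\{R(\sigma):u(\sigma)\le c\}$. Schemes can be mixed, and the list with infinite prices sells nothing. So $\varphi$ is nonnegative, nondecreasing and concave. We may assume $\varphi(f)<\infty$. Since all $f_B$ are positive, $\varphi$ is then finite everywhere, and it has a supergradient $C\ge0$ at the interior point $f$. Every scheme satisfies
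\[
R(\sigma)\le\varphi(u(\sigma))\le\varphi(f)+C\cdot(u(\sigma)-f).
\]
Apply Lemma 2 with $W=\varphi(f)-C\cdot f$. \qed

\vskip 8pt
It remains to prove Lemma 2. Fix $C$ and $W$, and note that $W\ge0$. Define the \emph{surplus} of a set $A$ of features by
\[
S(t',A)=\max_{B\in\B_0}\big(v(t',B,A)-C_B\big).
\]
It is nonnegative and monotone in $A$, vanishes for $A=\emptyset$, and depends only on the features in $A$. Let
\[
D(t')=\max_{0\le j\le d}\ \min\big\{S(t',[j]),\ S(t',[d]\setminus[j])\big\},\qquad [0]=\emptyset .
\]
Thus $D$ is large only if an initial segment of the features and its complement both have large surplus. We need three facts about $D$.

\head{Lemma 3} [Pivot] For every $t'$ there is a feature $k$ such that
\[
v(t',B,[d]\setminus\{k\})\le 2D(t')+2C_B\qquad\text{for all }B\in\B_0 .
\]

\head{Lemma 4} [Entry Fee] $\E_{t'\sim G}\,D(t')\le\zeta W$.

\head{Lemma 5} [Discount] Suppose $v(t,o,A)\le v(t',o,A)$ for all $o$ and $A$. Let $B=B(t)$, and let $B'$ be the choice of $t'$ from the list that prices each option $J$ at $\beta p_J+2C_J$. Then
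\[
p_{B'}\ \ge\ p_B-\frac{2\kappa\,(D(t')+C_B)+\eta}{1-\beta}.
\]

\pf{Proof of Lemma 2.} The list of Lemma 5 earns profit $\beta p_{B'}+C_{B'}\ge\beta p_{B'}$ from type $t'$. Take expectations in Lemma 5 over the coupling of $F$ and $G$, and apply Lemma 4:
\[
\frac W\beta\ \ge\ \sum_Bf_Bp_B-\frac{2\kappa}{1-\beta}\Big(\zeta W+\sum_Bf_BC_B\Big)-2\eta .
\]
Since $2\kappa/(1-\beta)\le\lambda_0$, rearranging proves the lemma. \qed

\pf{Proof of Lemma 3.} Let $k$ be the least $j$ with $S(t',[j])>D(t')$, or $k=d$ if there is no such $j$. Then $S(t',[k-1])\le D(t')$. Also $S(t',[d]\setminus[k])\le D(t')$: in the first case by the definition of $D$, and in the second because the set is empty. By (V2),
\[
v(t',B,[d]\setminus\{k\})\le v(t',B,[k-1])+v(t',B,[d]\setminus[k])\le2\big(D(t')+C_B\big).\tag*{\qed}
\]

\vskip 8pt
The next proof uses the stopping argument of Hoffmann-J{\o}rgensen's inequality \cite{HJ}. The integral that gives $\pi^2/6$ also appears in the comparison of anonymous reserves with anonymous prices by Jin et al.\ \cite{JLTX}.

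\pf{Proof of Lemma 4.} Fix $y>0$ and let $\rho=\Pr[S(t',[d])>y]$. Price each $B\in\B$ at $C_B+y$. The buyer purchases whenever $S(t',[d])>y$, and every sale yields profit $y$. Therefore
\begin{equation}\label{eq:tail}
\rho\le W/y .
\end{equation}
If $W=0$, this gives $D=0$ almost surely. So assume $W>0$.

Let $P_j$ be the event $S(t',[j])>y$, and $Q_j$ the event $S(t',[d]\setminus[j])>y$. The $P_j$ increase with $j$ and the $Q_j$ decrease. Write $\rho_j=\Pr[P_j]$, so that $\rho_0=0$ and $\rho_d=\rho$. If $P_j\cap Q_j$ holds for some $j$, it holds for the first $j$ at which $P_j$ holds. Hence
\begin{equation}\label{eq:stop}
\Pr[D>y]=\sum_{j=1}^d\Pr\big[(P_j\setminus P_{j-1})\cap Q_j\big].
\end{equation}
By (V1), the event $P_j\setminus P_{j-1}$ is determined by the first $j$ features and $Q_j$ by the others. Both $P_j$ and $Q_j$ are contained in $P_d$.

If $G$ is $\Gamma$-dependent, \eqref{eq:stop} is at most $\min\{\rho,\Gamma\rho^2\}$. By \eqref{eq:tail},
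\[
\E D\le\int_0^\infty\min\Big\{1,\ \frac Wy,\ \frac{\Gamma W^2}{y^2}\Big\}\,dy=(2+\ln\Gamma)\,W .
\]

Now let $G$ be a product distribution, and let $y>W$, so that $\rho<1$. Independence gives $(1-\rho_j)(1-\Pr[Q_j])\ge1-\rho$. The function $z\mapsto1-\frac{1-\rho}{1-z}$ is decreasing on $[0,\rho]$, so
\begin{align*}
\Pr[D>y]&\le\sum_{j=1}^d(\rho_j-\rho_{j-1})\Big(1-\frac{1-\rho}{1-\rho_j}\Big)\le\int_0^\rho\Big(1-\frac{1-\rho}{1-z}\Big)dz\\
&=\rho+(1-\rho)\ln(1-\rho)=\sum_{\ell\ge2}\frac{\rho^\ell}{\ell(\ell-1)} .
\end{align*}
Substitute \eqref{eq:tail} and integrate over $y>W$:
\[
\E D\le W+W\sum_{\ell\ge2}\frac1{\ell(\ell-1)^2}=\frac{\pi^2}6\,W .\tag*{\qed}
\]

\pf{Proof of Lemma 5.} If $B=\bot$ the claim is trivial, so assume \eqref{eq:approx} applies. Let $k$ be the pivot of $t'$ from Lemma 3, and write $D=D(t')$. By (V3) and dominance, there is $\theta\in[0,1]$ such that
\[
v(t,J,\{k\})=\theta\,v(t',J,\{k\})\qquad\text{for all }J\in\B_0 .
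\]
Let $g(J)=v(t,J)-v(t,J,\{k\})$ and $g'(J)=v(t',J)-v(t',J,\{k\})$. By (V2), dominance and Lemma 3, both numbers lie in $[0,\,2D+2C_J]$.

Feature $k$ cancels in the difference
\[
h(J)=v(t,J)-\theta v(t',J)=g(J)-\theta g'(J).
\]
We claim that
\begin{equation}\label{eq:h}
-\theta(2D+2C_J)\ \le\ h(J)\ \le\ (\kappa-\theta)(2D+2C_J).
\end{equation}
The lower bound is immediate. So is the upper bound for $\kappa=2$, since $2-\theta\ge1$. For linear $v$ we have $g(J)=v(t,J,[d]\setminus\{k\})\le g'(J)$. Then $h(J)\le(1-\theta)g'(J)$, which is the upper bound for $\kappa=1$.

The choices of the two types give
\begin{align*}
v(t,B)-p_B&\ \ge\ v(t,B')-p_{B'}-\eta,\\
v(t',B')-\beta p_{B'}-2C_{B'}&\ \ge\ v(t',B)-\beta p_B-2C_B .
\end{align*}
Add $\theta$ times the second inequality to the first, and use \eqref{eq:h}:
\begin{align*}
(1-\theta\beta)(p_B-p_{B'})&\le h(B)-h(B')+2\theta(C_B-C_{B'})+\eta\\
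&\le(\kappa-\theta)(2D+2C_B)+\theta(2D+2C_{B'})+2\theta(C_B-C_{B'})+\eta\\
&=2\kappa(D+C_B)+\eta .
\end{align*}
The last expression is nonnegative and $1-\theta\beta\ge1-\beta>0$. The lemma follows. \qed

\vskip 8pt
This establishes Lemmas 2 and 1, and with them Theorem 1.

\section{Lower Bounds}

\pf{Proof of Theorem 2(A).} There are items $0,1,\dots,N$, and only item $0$ has a random type. Put $b=e-1$. The type is a pair $(x,\ell)$ with $x\in[1,e]$ and $\ell\in[N]\cup\{*\}$. The valuations are
\begin{align*}
v((x,*),S)&=x\,\one[0\in S]+b\,\one[S\cap[N]\ne\emptyset],\\
v((x,\ell),S)&=\max\big\{x\,\one[0\in S]+b\,\one[\ell\in S],\ \ b\,\one[S\cap[N]\ne\emptyset]\big\}\qquad(\ell\in[N]).
\end{align*}
Both are XOS. If $0\notin S$, both equal $b\,\one[S\ne\emptyset]$ whatever the type, so (V1) holds.

Let $\Pr[x\ge y]=1/y$ for $y\in[1,e]$, so that $\E x=2$. Under $G$ the type is $(x,*)$. Under $F$ it is $(x_\ell,\ell)$, where $x_\ell$ is $x$ rounded down to the grid $x_\ell=1+(\ell-1)b/N$, $\ell\in[N]$. Clearly $G\succeq_vF$.

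Take any mechanism for $G$, and subtract from each payment $b$ times the probability of receiving an item of $[N]$. The result is an incentive compatible and individually rational mechanism for item $0$ alone. Its revenue is at most $1$ by Myerson's theorem \cite{Mye}. So $REV(G)\le1+b=e$.

Under $F$, offer each bundle $\{0,\ell\}$ at price $x_\ell+b$, which is at least $e$. Type $(x_\ell,\ell)$ values his own bundle at its price and every other offered bundle at $\max\{x_\ell,b\}\le e$. Buying his own bundle is therefore optimal. Hence $REV(F)\ge2-b/N+b=e+1-b/N$. Let $N\to\infty$. \qed

\vskip 8pt
Parts (B) and (C) use a familiar equal-revenue construction. The outcomes are $\bot,1,\dots,N$. Let $\xi_1,\dots,\xi_N$ be independent, with $\xi_k=4^k$ with probability $4^{-k}$ and $\xi_k=0$ otherwise. Let $X=\max_k\xi_k$. Then
\begin{equation}\label{eq:atoms}
\Pr[X=0]\ge\tfrac23,\qquad \Pr[X=4^k]\ge\tfrac{11}{12}\,4^{-k},\qquad \Pr[X\ge4^k]\le\tfrac43\,4^{-k}.
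\end{equation}

\head{Fact 1} If under $F$ each outcome $\ell$ is worth $\xi_\ell$, and under $G$ every non-null outcome is worth $X$, then $REV(F)/REV(G)\ge N/2$.

\pf{Proof.} Under $F$, price outcome $\ell$ at $4^\ell$ and break ties toward higher prices. The revenue is $\E X\ge11N/12$. Under $G$ the seller in effect has one good of value $X$, so $REV(G)\le4/3$ by \eqref{eq:atoms} and Myerson's theorem. \qed

\pf{Proof of Theorem 2(B).} Let $v(t,\ell)=t_\ell$, a unit-demand buyer. Let $F$ be the law of $(\xi_1,\dots,\xi_N)$ and $G$ the law of $(X,\dots,X)$. By \eqref{eq:atoms}, every atom of $G$ has probability at least $4^{-N}/2$. Hence $G$ is $(2\cdot4^N)$-dependent. Take $N=\lfloor\log_4(\Gamma/2)\rfloor$ and apply Fact 1. The matching upper bound is in Theorem 1. \qed

\pf{Proof of Theorem 2(C).} We realize Fact 1 with product distributions in three ways. In the first and third, the features are scalars $t_0,t_1,\dots,t_N$, and features outside $A$ are set to zero.

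\emph{Without subadditivity.} Let $v(t,\ell)=\max\{t_\ell,\ t_0\max_{k\in[N]}t_k\}$. Let $t_k=\xi_k$ for $k\in[N]$ under both distributions, with $t_0=0$ under $F$ and $t_0=1$ under $G$. Dominance, monotonicity, (V1) and (V3) all hold.

\emph{Without (V3).} Take a single feature, namely the whole vector of values. It is $(\xi_1,\dots,\xi_N)$ under $F$ and $(X,\dots,X)$ under $G$.

\emph{With dominance only for $A=[d]$.} Take the linear valuation $v(t,\ell)=t_0+t_\ell$. Let $t=(0,\xi_1,\dots,\xi_N)$ under $F$ and $t=(X,0,\dots,0)$ under $G$. \qed

\section{One Additive Buyer}

We first write the lower distribution as a random truncation of the higher one. We then show that removing a truncation never costs revenue.

\pf{Proof of Theorem 3.} Let $F_j$ and $G_j$ be the value distributions of item $j$. Put $H_j(y)=\bar F_j(y)/\bar G_j(y)$ where $\bar G_j(y)>0$, and $H_j(y)=0$ elsewhere. By hypothesis, $\bar F_j\le\bar G_j$ and $H_j$ is nonincreasing. It is also right-continuous and equals $1$ for $y<0$. So there is a random variable $Z_j\in[0,\infty]$ with $\Pr[Z_j>y]=H_j(y)$. Take $Z_1,\dots,Z_m$ and $x\sim G$ independent. Then the coordinatewise minimum $\min(x,Z)$ has distribution $F$.

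Let $(q,p)$ be an incentive compatible and individually rational mechanism, where $q_j$ is the probability of receiving item $j$. Let $U$ be the buyer's utility from truthful reporting. Fix $z\in[0,\infty]^m$. For a report $y$, write $\hat y=\min(y,z)$ and $J(y)=\{j:y_j>z_j\}$. Define
\[
q'_j(y)=\begin{cases}1&j\in J(y),\\ q_j(\hat y)&j\notin J(y),\end{cases}
\qquad
p'(y)=p(\hat y)+\sum_{j\in J(y)}z_j\big(1-q_j(\hat y)\big).
\]
The buyer thus receives the option of his truncated report, and buys the remaining probability of each truncated item $j$ at the unit price $z_j$.

A buyer of type $x$ who reports $y$ has utility
\[
\big(\hat x\cdot q(\hat y)-p(\hat y)\big)+\sum_{j\in J(y)}(\hat x_j-z_j)\big(1-q_j(\hat y)\big)+(x-\hat x)\cdot q'(y).
\]
The three terms are at most $U(\hat x)$, $0$ and $\sum_j(x_j-\hat x_j)$ respectively. All three bounds are attained at $y=x$. So $(q',p')$ is incentive compatible and individually rational, and $p'(x)\ge p(\min(x,z))$.

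Now let the seller draw $z=Z$ and run $(q',p')$. Under $G$ she earns at least $\E\,p(\min(x,Z))$, which is the revenue of $(q,p)$ under $F$. \qed

\begin{thebibliography}{99}\small
\bibitem{ABDR} I. Abraham, M. Babaioff, S. Dughmi and T. Roughgarden. Combinatorial auctions with restricted complements. EC 2012.
\bibitem{Ala} S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. FOCS 2011.
\bibitem{BILW} M. Babaioff, N. Immorlica, B. Lucier and S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. FOCS 2014.
\bibitem{BDHS} M. Bateni, S. Dehghani, M. Hajiaghayi and S. Seddighin. Revenue maximization for selling multiple correlated items. arXiv:1412.3187.
\bibitem{BH} X. Bei and Z. Huang. Bayesian incentive compatibility via fractional assignments. SODA 2011.
\bibitem{BHN} R. Ben-Moshe, S. Hart and N. Nisan. Monotonic mechanisms for selling multiple goods. arXiv:2210.17150.
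\bibitem{BM} S. Bikhchandani and D. Mishra. Selling two identical objects. arXiv:2009.11545.
\bibitem{CCW} Y. Cai, Z. Chen and J. Wu. Simultaneous auctions are approximately revenue-optimal for subadditive bidders. FOCS 2023. arXiv:2310.07977.
\bibitem{CDGM} Y. Cai, N. R. Devanur, K. Goldner and R. P. McAfee. Simple and approximately optimal pricing for proportional complementarities. arXiv:1909.00788.
\bibitem{CDW} Y. Cai, N. R. Devanur and S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. STOC 2016.
\bibitem{CZ} Y. Cai and M. Zhao. Simple mechanisms for subadditive buyers via duality. STOC 2017.
\bibitem{CHK} S. Chawla, J. D. Hartline and R. Kleinberg. Algorithmic pricing via virtual valuations. EC 2007.
\bibitem{CMS} S. Chawla, D. Malec and B. Sivan. The power of randomness in Bayesian optimal mechanism design. \emph{Games and Economic Behavior} 91, 2015.
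\bibitem{DW} C. Daskalakis and S. M. Weinberg. Symmetries and optimal multi-dimensional mechanism design. EC 2012.
\bibitem{Eden} A. Eden, M. Feldman, O. Friedler, I. Talgam-Cohen and S. M. Weinberg. A simple and approximately optimal mechanism for a buyer with complements. EC 2017. arXiv:1612.04746.
\bibitem{HN} S. Hart and N. Nisan. Selling multiple correlated goods: revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183, 2019.
\bibitem{HR} S. Hart and P. J. Reny. Maximal revenue with multiple goods: nonmonotonicity and other observations. \emph{Theoretical Economics} 10, 2015.
\bibitem{HKM} J. D. Hartline, R. Kleinberg and A. Malekian. Bayesian incentive compatibility via matchings. SODA 2011.
\bibitem{HJ} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica} 52, 1974.
\bibitem{JLTX} Y. Jin, P. Lu, Z. G. Tang and T. Xiao. Tight revenue gaps among simple mechanisms. SODA 2019.
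\bibitem{Mye} R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
\bibitem{RW} A. Rubinstein and S. M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. EC 2015. arXiv:1501.07637.
\bibitem{SS} M. Shaked and J. G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.
\bibitem{WT} Z. Wang and P. Tang. Optimal mechanisms with simple menus. arXiv:1311.5966.
\bibitem{Yao} A. C.-C. Yao. On revenue monotonicity in combinatorial auctions. arXiv:1709.03223.
\end{thebibliography}

\end{document}
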